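\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\newtheorem{theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{A short proof of the reducibility criterion for the Lawrence-Krammer representation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\section*{Abstract}
Levaillant and Wales found the values of the two parameters at which the Lawrence-Krammer representation of the BMW algebra of type $A_{n-1}$ is reducible. We give an elementary proof of their theorem that treats all $n\geq 3$ at once. We show that the representation is reducible exactly when one explicit linear form vanishes on a common eigenvector of certain generators. These eigenvectors are of three types, and finding them involves at most two unknowns. The proof uses no representation theory of Hecke algebras and does not require the Hecke algebra to be semisimple.\\
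\hrule

\section{Introduction}
\subsection{Introduction and main results}

The Lawrence-Krammer representation (L-K representation for short) was introduced by Lawrence \cite{La}. Bigelow \cite{Bi} and Krammer \cite{Kr} proved that it is faithful on the braid group. Zinno \cite{Z} identified it with a generically irreducible representation of the Birman-Murakami-Wenzl (BMW) algebra; see also \cite{CGW}. Levaillant and Wales \cite{LW} then determined the specializations at which it is reducible. The purpose of this paper is to give a short proof of their result, in the following form.

\begin{theo}[Main theorem]\label{main}
Let $l$ and $r$ be nonzero elements of a field $F$ with $r^4\neq1$, and put $m=r^{-1}-r$. Consider the L-K representation over $F$ of the BMW algebra of type $A_{n-1}$ with parameters $l$ and $m$.

For $n\geq4$, it is reducible if and only if $l\in\{r,\,-r^3,\,r^{3-2n},\,r^{3-n},\,-r^{3-n}\}$.

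For $n=3$, it is reducible if and only if $l\in\{-r^3,\,r^{-3},\,1,\,-1\}$.
\end{theo}

The main theorem of \cite{LW} is the special case in which $F=\Q(l,r)\subseteq\mathbb{C}$ and $r^{2k}\neq1$ for all $1\leq k\leq n$.

We know of two earlier proofs. The one in \cite{LW} (see also \cite{Le1,Le2}) classifies the invariant subspaces of dimensions $1$ and $n-1$ and settles $n=3,4,5,6$ separately. It then proceeds by induction, using James's bounds on the degrees of Specht modules. The criterion also follows from the work of Rui and Si \cite{RS}, who compute the Gram determinants of all cell modules of the BMW algebra by means of Jucys-Murphy bases and orthogonal forms. The proof below uses only the matrices of the representation and the braid relations.

\subsection{The method}

On a proper invariant subspace, each generator $g_i$ satisfies $(g_i-r)(g_i+r^{-1})=0$. By applying $g_1-r$ and then $g_3-r$, we find in any such nonzero subspace a \emph{test vector}: a common eigenvector of certain generators, of one of three types. This step replaces the classification of small Hecke modules and the induction on $n$.

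The largest proper invariant subspace $K$ is cut out by $\binom n2$ linear forms. We observe that these forms transform under the $g_i$'s by the same three rules as the coordinates do. One lemma therefore serves twice. Applied to the coordinates, it determines a test vector up to at most two unknowns. Applied to the forms, it shows that a test vector lies in $K$ as soon as a single form vanishes on it. Three short computations then give both directions of the theorem.

Several ingredients are due to Levaillant and Wales: the subspace $K$ and Proposition \ref{K}, the relations (\ref{eigen}) for the coordinates, and the explicit vectors, which appear in \cite{LW} as elements of particular submodules. We prove all of this again. Our contribution is the reduction in Proposition \ref{test}. The three types of test vectors are suggested by the three constituents of the permutation module of $Sym(n)$ on pairs. Decomposing under $Sym(n)$ is how Hanlon and Wales \cite{HW} study the discriminants of Brauer algebras, and how Marin \cite{Ma} treats the infinitesimal Krammer representation. Sorting braid representations by the images of the operators $g_i-\text{const}$ is an idea found in Sysoeva's work \cite{Sy}.

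\subsection{Definitions}
\subsubsection{The BMW algebra}
The BMW algebra of type $A_{n-1}$ is generated by invertible elements $g_1,\dots,g_{n-1}$. They satisfy the braid relations, together with $g_ie_i=l^{-1}e_i$ and $e_ig_{i\pm1}e_i=l\,e_i$, where
\begin{equation}\label{e}
e_i=\frac lm\,(g_i^2+m\,g_i-1)=\frac lm\,(g_i-r)(g_i+r^{-1}).
\end{equation}

\subsubsection{The Lawrence-Krammer space}
Let $\V$ be the vector space over $F$ with basis $w_{ab}$, $1\leq a<b\leq n$, and let $x_{ab}$ be the corresponding coordinate forms. We say that the pair $(c,d)$ \emph{avoids node $i$} if $\{c,d\}\cap\{i,i+1\}=\emptyset$. If $f$ is a linear form on $\V$, then $fg_i$ denotes the form $v\mapsto f(g_iv)$.

\section{The representation}
\subsection{The action by the $g_i$'s and the $e_i$'s}

The L-K representation is given by the following formulas, in which $a<i$, $b>i+1$, and $(c,d)$ avoids node $i$:
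\begin{equation}\label{action}
\begin{aligned}
g_iw_{i,i+1}&=l^{-1}w_{i,i+1},& g_iw_{cd}&=r\,w_{cd},\\
g_iw_{a,i}&=w_{a,i+1},& g_iw_{a,i+1}&=w_{a,i}-m\,w_{a,i+1}+ml^{-1}r^{a+1-i}\,w_{i,i+1},\\
g_iw_{i,b}&=w_{i+1,b},& g_iw_{i+1,b}&=w_{i,b}-m\,w_{i+1,b}+m\,r^{b-i-2}\,w_{i,i+1}.
\end{aligned}
\end{equation}
These are the formulas of \cite[\S2.3.2]{LW}, where $w_{ab}$ is indexed by the root $\alpha_a+\dots+\alpha_{b-1}$. They satisfy the defining relations identically in $l$ and $r$, so they define a representation over $F$. This description of the object under study is all that we take from the literature.

Substituting (\ref{action}) in (\ref{e}) gives $e_iv=\phi_i(v)\,w_{i,i+1}$ for all $v\in\V$, where
\[
\phi_i=\delta\,x_{i,i+1}+\sum_{a<i}r^{a+1-i}\big(x_{a,i}+l^{-1}x_{a,i+1}\big)+\sum_{b>i+1}r^{b-i-2}\big(l\,x_{i,b}+x_{i+1,b}\big)
\]
and $\delta=1+(l^{-1}-l)/m$. The only one of these forms that we shall evaluate is
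\begin{equation}\label{phi2}
\phi_2=x_{12}+l^{-1}x_{13}+\delta\,x_{23}+\sum_{b=4}^nr^{b-4}\big(l\,x_{2b}+x_{3b}\big).
\end{equation}

\subsection{Two families of linear forms}

For $a<b$, put $\phi_{ab}=\phi_a\,g_{a+1}\cdots g_{b-1}$. In particular, $\phi_{a,a+1}=\phi_a$.

\begin{Lemma}\label{rules}
Let $(f_{ab})$ be either of the families $(x_{ab})$ and $(\phi_{ab})$. If $a<i$, $b>i+1$, and $(c,d)$ avoids node $i$, then
\begin{equation}\label{R}
f_{a,i}\,g_i=f_{a,i+1},\qquad f_{i,b}\,g_i=f_{i+1,b},\qquad f_{cd}\,g_i=r\,f_{cd}.
\end{equation}
\end{Lemma}

\begin{proof}
For the coordinates, the three rules are read off from (\ref{action}). For the $\phi_{ab}$'s, the first rule holds by definition.

For the second, the braid relation and (\ref{e}) give $e_i\,g_{i+1}g_i=g_{i+1}g_i\,e_{i+1}$, while
\[
g_{i+1}g_i\,w_{i+1,i+2}=g_{i+1}\big(w_{i,i+2}-m\,w_{i+1,i+2}+m\,w_{i,i+1}\big)=w_{i,i+1}.
\]
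Hence $\phi_i\,g_{i+1}g_i=\phi_{i+1}$. Multiply on the right by $g_{i+2}\cdots g_{b-1}$, which commutes with $g_i$.

For the third, the braid relations give $(g_{c+1}\cdots g_{d-1})\,g_i=g_j\,(g_{c+1}\cdots g_{d-1})$, where $j=i+1$ if $c<i<d$ and $j=i$ otherwise. In both cases $|j-c|\geq2$, so $e_cg_j=g_je_c=r\,e_c$ on $\V$. Thus $\phi_c\,g_j=r\,\phi_c$.
\end{proof}

Let $\gamma\in\{r,-r^{-1}\}$. If $g_iv=\gamma v$, then evaluating (\ref{R}) at $v$ yields
\begin{equation}\label{eigen}
f_{a,i+1}(v)=\gamma f_{a,i}(v),\qquad f_{i+1,b}(v)=\gamma f_{i,b}(v),\qquad(\gamma-r)f_{cd}(v)=0,
\end{equation}
for all $a,b,c,d$ as in the lemma. Conversely, suppose that the coordinates $x_{ab}=x_{ab}(v)$ of a vector $v$ satisfy (\ref{eigen}). Since $m+\gamma=\gamma^{-1}$, it follows from (\ref{action}) that $g_iv-\gamma v$ is a multiple of $w_{i,i+1}$, with coefficient
\begin{equation}\label{defect}
(l^{-1}-\gamma)\,x_{i,i+1}+ml^{-1}\sum_{a<i}r^{a+1-i}x_{a,i+1}+m\sum_{b>i+1}r^{b-i-2}x_{i+1,b}.
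\end{equation}

\section{Reducibility of the representation}
\subsection{Action on a proper invariant subspace of the L-K space}

\begin{Proposition}\label{K}
The subspace $K=\bigcap_{a<b}\ker\phi_{ab}$ is proper and invariant. Every proper invariant subspace is annihilated by all the $e_i$'s and is contained in $K$.
\end{Proposition}

\begin{proof}
As $\phi_2(w_{12})=1$, the subspace $K$ is proper. Let $v\in K$. Then $e_iv=0$, so $e_ig_iv=0$ and $g_i^2v=v-m\,g_iv$. The first equality says that $\phi_{i,i+1}$ vanishes on $g_iv$. By (\ref{R}), so do $\phi_{a,i}$, $\phi_{i,b}$ and $\phi_{cd}$. Finally,
\[
\phi_{a,i+1}(g_iv)=\phi_{a,i}(g_i^2v)=\phi_{a,i}(v-m\,g_iv)=0,
\]
and likewise for $\phi_{i+1,b}$. Hence $g_iv\in K$.

Let $\U$ be a proper invariant subspace. The $g_i$'s are invertible, and $g_iw_{a,i}=w_{a,i+1}$ and $g_iw_{i,b}=w_{i+1,b}$. So if $\U$ contained one basis vector, it would contain them all. Thus $e_i\,\U\subseteq\U\cap Fw_{i,i+1}=0$ for each $i$, and $\phi_{ab}(\U)=\phi_a(\U)=0$.
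\end{proof}

We call a nonzero vector $v\in\V$ a \emph{test vector} if it is of one of these types:
\begin{itemize}
\item[(I)] $g_iv=rv$ for all $i$;
\item[(II)] $g_1v=-r^{-1}v$, and $g_iv=rv$ for $3\leq i\leq n-1$;
\item[(III)] $n\geq4$ and $g_1v=g_3v=-r^{-1}v$.
\end{itemize}
To describe them, put
\begin{gather*}
u_1=\sum_{a<b}r^{a+b-3}w_{ab},\qquad u_2=\sum_{b=3}^nr^{b-3}(w_{2b}-r\,w_{1b}),\\
u_3=w_{23}-r\,w_{13}-r^{-1}w_{24}+w_{14}\qquad(n\geq4).
\end{gather*}

\begin{Lemma}\label{shape}
Let $(f_{ab})$ be either of the families $(x_{ab})$ and $(\phi_{ab})$, and let $v$ be a test vector. Then
\[
\sum_{a<b}f_{ab}(v)\,w_{ab}=\begin{cases}
f_{12}(v)\,u_1&\text{in type (I)},\\
f_{12}(v)\,w_{12}+f_{23}(v)\,u_2&\text{in type (II)},\\
f_{23}(v)\,u_3&\text{in type (III)}.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Write $f_{ab}$ for $f_{ab}(v)$ and apply (\ref{eigen}), noting that $-r^{-1}\neq r$. In type (I), raising either index by one multiplies $f_{ab}$ by $r$. In types (II) and (III), node $1$ gives $f_{ab}=0$ for $a\geq3$ and $f_{1b}=-rf_{2b}$ for $b\geq3$. In type (II), the nodes $i\geq3$ give in addition $f_{2,i+1}=rf_{2,i}$. In type (III), node $3$ gives in addition $f_{24}=-r^{-1}f_{23}$, and $f_{ab}=0$ unless $\{a,b\}$ meets $\{3,4\}$.
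\end{proof}

\begin{Proposition}\label{test}
The L-K representation is reducible if and only if $\phi_2(v)=0$ for some test vector $v$.
\end{Proposition}

\begin{proof}
Let $v$ be a test vector with $\phi_2(v)=0$. Since $g_1v$ is $rv$ or $-r^{-1}v$, we have $e_1v=0$ by (\ref{e}). So $\phi_{12}(v)=\phi_{23}(v)=0$, and Lemma \ref{shape} shows that all the $\phi_{ab}(v)$ vanish. Hence $K\neq0$, and the representation is reducible by Proposition \ref{K}.

Conversely, let $\U$ be a nonzero proper invariant subspace. By Proposition \ref{K}, $\phi_2$ vanishes on $\U$, so it suffices to find a test vector in $\U$. By the same proposition and (\ref{e}), each $g_i$ acts on $(g_i-r)\,\U$ as the scalar $-r^{-1}$. Recall also that $g_k,\dots,g_{n-1}$ are conjugate in the group that they generate. Therefore, if they preserve a subspace on which $g_k$ acts as the scalar $r$, then they all act on it as $r$.

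Put $\W=(g_1-r)\,\U$. If $\W=0$, the nonzero vectors of $\U$ are of type (I). Suppose that $\W\neq0$. Then $g_1$ acts on $\W$ as $-r^{-1}$, and $\W$ is preserved by $g_3,\dots,g_{n-1}$, since these commute with $g_1$. If $n=3$ or $(g_3-r)\W=0$, the nonzero vectors of $\W$ are of type (II). Otherwise, the nonzero vectors of $(g_3-r)\W$ are of type (III).
\end{proof}

It remains to examine the three types. Lemma \ref{shape}, applied to the coordinates, supplies the candidates. In each type they visibly satisfy (\ref{eigen}) at the relevant nodes, so only (\ref{defect}) and $\phi_2$ have to be evaluated. All the sums below telescope, because $m\,r^k=r^{k-1}-r^{k+1}$. We also use the identity
\begin{equation}\label{delta}
m\,(\delta-rl^{-1})=m-l+r^2l^{-1}.
\end{equation}

\subsection{The case $l=r^{3-2n}$}

\begin{Proposition}\label{I}
Some test vector of type (I) lies in $\ker\phi_2$ if and only if $l=r^{3-2n}$.
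\end{Proposition}

\begin{proof}
Up to a scalar, the only candidate is $u_1$. At every node $i$, expression (\ref{defect}) with $\gamma=r$ equals
\[
(l^{-1}-r)\,r^{2i-2}+l^{-1}(1-r^{2i-2})+(r^{2i-1}-r^{2n-3})=l^{-1}-r^{2n-3}.
\]
So $u_1$ is of type (I) exactly when $l=r^{3-2n}$. In that case $e_2u_1=0$ by (\ref{e}).
\end{proof}

\subsection{The cases $l=\pm r^{3-n}$ and $l=-r^3$}

\begin{Proposition}\label{II}
Some test vector of type (II) lies in $\ker\phi_2$ if and only if $l\in\{r^{3-n},-r^{3-n},-r^3\}$.
\end{Proposition}

\begin{proof}
The candidates are the vectors $v=\xi\,w_{12}+\eta\,u_2$ with $(\xi,\eta)\neq(0,0)$. At a node $i\geq3$, expression (\ref{defect}) with $\gamma=r$ is $ml^{-1}r^{2-i}(x_{1,i+1}+r\,x_{2,i+1})=0$, so $g_iv=rv$. Put $s=r^{2n-6}$. By (\ref{defect}), the condition $g_1v=-r^{-1}v$ reads
\begin{equation}\label{eq1}
(l^{-1}+r^{-1})\,\xi+(r^{-1}-rs)\,\eta=0.
\end{equation}
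By (\ref{phi2}), we have $\phi_2(v)=\xi+\big(\delta-rl^{-1}+l\sum_{b=4}^nr^{2b-7}\big)\eta$. After multiplying by $m$ and using (\ref{delta}), the condition $\phi_2(v)=0$ reads
\begin{equation}\label{eq2}
m\,\xi+(m+r^2l^{-1}-ls)\,\eta=0.
\end{equation}
The system (\ref{eq1}), (\ref{eq2}) has a nonzero solution exactly when its determinant vanishes, and this determinant is
\[
\frac{m+r}{l}+\frac{r^2}{l^2}-s\Big(1-mr+\frac lr\Big)=\frac{l+r^3}{r}\,\big(l^{-2}-r^{2n-6}\big).\qedhere
\]
\end{proof}

\subsection{The cases $l=r$ and $l=-r^3$}

\begin{Proposition}\label{III}
Let $n\geq4$. Some test vector of type (III) lies in $\ker\phi_2$ if and only if $l\in\{r,-r^3\}$.
\end{Proposition}

\begin{proof}
Up to a scalar, the only candidate is $u_3$. With $\gamma=-r^{-1}$, expression (\ref{defect}) is $m(x_{23}+r\,x_{24})=0$ at node $1$ and $ml^{-1}(r^{-1}x_{14}+x_{24})=0$ at node $3$. So $u_3$ is always of type (III). By (\ref{phi2}) and (\ref{delta}),
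\[
m\,\phi_2(u_3)=m\Big(\delta-\frac rl-\frac lr\Big)=m+\frac{r^2}{l}-\frac l{r^2}=-\frac{(l-r)(l+r^3)}{l\,r^2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

By Proposition \ref{test}, the representation is reducible exactly when $\ker\phi_2$ contains a test vector. By Propositions \ref{I}, \ref{II} and \ref{III}, this happens exactly when
\[
l\in\{r^{3-2n},\,r^{3-n},\,-r^{3-n},\,-r^3\},\qquad\text{or}\qquad n\geq4\ \text{ and }\ l=r.
\]
For $n=3$, the first set is $\{r^{-3},1,-1,-r^3\}$. This proves Theorem \ref{main}.\hfill$\square$

\section{Conclusion}

Theorem \ref{main} also holds when $r^2=-1$ and $m\neq0$, and hence whenever the algebra above is defined. Indeed, the hypothesis $r^2\neq-1$ was used only in Lemma \ref{shape}, to obtain $f_{cd}(v)=0$ at nodes $1$ and $3$. The test vectors produced in the proof of Proposition \ref{test} lie in the image of $g_i-r$ at the nodes concerned, and $f_{cd}(g_i-r)=0$ by (\ref{R}). So the listed values of $l$ are still necessary for reducibility. For sufficiency, Proposition \ref{K} shows that reducibility is equivalent to the vanishing of $\det\big(\phi_{ab}(w_{cd})\big)$. When $l$ takes one of the listed values, this determinant is the specialization of an element of $\Z[r^{\pm1},m^{-1}]$, with $r$ an indeterminate. That element is zero by Theorem \ref{main} over $\Q(r)$.

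As observed in \cite{LW}, the criterion also gives parameters for which the BMW algebra is not semisimple: by Proposition \ref{K}, a nonzero $K$ has no invariant complement. We have not described the invariant subspaces themselves. When the Hecke algebra is semisimple, they are classified in \cite{Le3}. The vectors fixed by the braid group, which correspond to our type (I) after rescaling the generators, are determined for all complex parameters by Hoang and Souli\'e \cite{HS}.

\end{document}
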